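# Dark Matter Halos of Finite Mass and the Uniqueness of the BTZ Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static (2+1)-dimensional black hole sourced by the Dekel-Zhao (DZ) dark matter profile, with radial pressure $p_r=-\rho$, violates the dominant energy condition (DEC). We prove that no change in the profile, pressures, rotation or shape of a finite-mass halo removes this violation. Suppose that a stationary, asymptotically anti-de Sitter black hole in (2+1) dimensions has a nondegenerate Killing horizon and that its matter obeys the DEC. Then either its exterior is the vacuum BTZ geometry, or the energy of the matter diverges at least logarithmically with the radius. We assume only one Killing vector, and no matter model or spatial topology. The charged BTZ black hole attains the logarithmic rate, and examples show that neither the DEC nor nondegeneracy can be relaxed. For static circular halos with arbitrary pressures we determine exactly which DZ profiles are compatible with the DEC, and we obtain a corresponding stress bound for the black string.

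Key words: Black string; BTZ black hole; Dark matter; Energy conditions; Black hole uniqueness.

## I. INTRODUCTION

Dark matter (DM) is known through its gravity, so models of a black hole inside a halo usually begin with a density profile. The density does not determine the pressures, and an equation of state has to be added by hand. It is then hard to tell whether a property of the solution belongs to the halo or to that choice.

A standard family of profiles is Zhao's double power law [1],

$$\rho(r)=\rho_{ch}\left(\frac r{r_c}\right)^{-a}(1+y)^{-b(g-a)},\qquad y=\left(\frac r{r_c}\right)^{1/b}. \tag{1}$$

We take $\rho_{ch},r_c,b>0$ and $a,g\ge0$. Its logarithmic slope

$$\gamma(r)=-\frac{r\rho'}{\rho}=\frac{a+gy}{1+y} \tag{2}$$

runs monotonically from the inner value $a$ to the outer value $g$. The Dekel-Zhao (DZ) profile has $b=2$ and $g=7/2$ [2].

With a negative cosmological constant there are also black strings [3] and the (2+1)-dimensional BTZ black hole [4]. Alencar, Borralho, Cunha and Landim [5] obtained exact static versions of both, sourced by Eq. (1) with $p_r=-\rho$. Their string obeys the DEC for $0\le a\le4$. Their lower-dimensional black hole violates it for every $a$, which they relate to the stiffness of the DZ source.

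Similar violations are known for other special sources, namely thin rings in BTZ spacetimes, both rotating [6] and static [7, 8]. Reference [7] also studies particular noncircular shells, strings and struts. General theorems are available in two other situations. In (2+1) dimensions the DEC excludes black holes when $\Lambda>0$, and apart from borderline cases when $\Lambda=0$ [9, 10]. For $\Lambda<0$, vacuum solutions with a Killing horizon have been classified without assuming axisymmetry [11]. We know of no such theorem for $\Lambda<0$ with general matter.

Here we prove one: *BTZ is the only stationary nondegenerate black hole in (2+1)-dimensional anti-de Sitter (AdS) gravity whose matter has finite energy and obeys the DEC.* The violation found in [5] is therefore shared by every halo of finite mass.

Our static argument integrates the conservation law from the horizon, as in the no-short-hair theorem [12], and uses the scaling charge familiar from hairy AdS black holes [13]. The general argument uses Riccati comparison along normal geodesics [14], which has been applied to static geometries in [15, 16]. It also replaces a nonsmooth level set by its hull, a device used differently in [17]. The new ingredient is a quantity, Eq. (19) below, that is monotone under the DEC and whose integral around a closed curve is the net radial stress.

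Section II treats static halos with arbitrary pressures, starting with the black string. Section III states and proves the uniqueness theorem and shows that it is sharp. Section IV contains our conclusions.

## II. BLACK STRING

We begin with the line element

$$ds^2=-N(r)^2dt^2+\frac{dr^2}{f(r)}+r^2d\phi^2+\frac{r^2}{\ell^2}dz^2 \tag{3}$$

and the source $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_L,p_L)$. We impose no relation between $N$ and $f$. Let $n$ be the number of directions along the horizon. The string has $n=2$, and deleting $z$ gives the case $n=1$ needed later.

The field equations are $G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu}$, with $\kappa=8\pi$ and $\Lambda=-n(n+1)/2\ell^2$. With $W=N/r$, the $tt$ equation, the difference of the $\phi\phi$ and $tt$ equations, and the conservation law read

$$(r^{n-1}f)'=\frac2n\,r^n\left(|\Lambda|-\kappa\rho\right), \tag{4}$$

$$\left(r^{n+1}\sqrt f\,W'\right)'=\kappa(\rho+p_L)\frac{Nr^n}{\sqrt f}, \tag{5}$$

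$$\left[Nr^n(\rho+p_r)\right]'=Nr^n\left[\rho'+\frac nr(\rho+p_L)\right]. \tag{6}$$

We consider nondegenerate horizons. Thus $N^2$ and $f$ are smooth, have simple zeros at $r_h>0$, and are positive for $r>r_h$. The surface gravity $\kappa_H=\lim_{r\to r_h}\sqrt f\,N'$ is positive.

The choice $p_r=-\rho$ gives the solution of [5], which we write as

$$N^2=f=\frac{2}{n\,r^{n-1}}\int_{r_h}^r\left(|\Lambda|-\kappa\rho(\bar r)\right)\bar r^{\,n}d\bar r,\qquad p_L=\left(\frac\gamma n-1\right)\rho . \tag{7}$$

The profile (1) is nonincreasing. Hence $r_h$ is a nondegenerate outer horizon of (7) exactly when $\kappa\rho(r_h)<|\Lambda|$. By Eq. (4), this inequality is necessary for any choice of pressures.

### A. Energy Conditions

Consider the null energy condition (NEC) together with a bound on the total lateral pressure:

$$\rho+p_r\ge0,\qquad\rho+p_L\ge0,\qquad n\,p_L\le\rho . \tag{8}$$

**Proposition 1.** *If (8) holds for $r\ge r_h$, then either $\rho\equiv0$ or $\liminf_{r\to\infty}r^{n+1}\rho>0$. For the profile (1) with $\kappa\rho(r_h)<|\Lambda|$, a solution obeying (8) exists if and only if*

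$$\gamma(r_h)\le n+1\quad\text{and}\quad g\le n+1 . \tag{9}$$

*Proof.* The conditions (8) imply $\rho\ge0$. The bracket on the left of Eq. (5) equals $\kappa_Hr_h^n>0$ at the horizon and is nondecreasing. So $W$ increases strictly from $W(r_h)=0$.

Put $U=r^{n+1}\rho$. By (8), the right side of Eq. (6) is at most $WU'$. Integrating from the horizon gives $0\le Nr^n(\rho+p_r)\le\int_{r_h}^rWU'\,dr$. After an integration by parts this becomes

$$U\ge\bar U,\qquad \bar U\equiv\frac1W\int_{r_h}^rU\,W'\,dr . \tag{10}$$

Now $\bar U'=(W'/W)(U-\bar U)\ge0$, and $\bar U\to U(r_h)$ at the horizon. If $\rho\not\equiv0$, then $\bar U$ is positive somewhere and remains so. This proves the first claim.

For the profile (1) we obtain $U\ge U(r_h)>0$. This requires $U'(r_h)\ge0$ and forbids $U\to0$, which are the two conditions in (9). Conversely, (9) gives $0\le\gamma\le n+1$ for all $r\ge r_h$, and then the solution (7) obeys (8). ∎

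For the string, a finite halo mass per unit length means $\int\rho\,r^2dr<\infty$. Every nonzero halo of this kind that obeys the NEC, including the DZ halo, must therefore have $p_L>\rho/2$ somewhere. In particular, it cannot be a static gas of particles, for which $p_r,p_L\ge0$ and $p_r+2p_L\le\rho$. The DEC leaves room for such a halo, because it allows $p_L$ to reach $\rho$. In one dimension less it does not.

## III. LOWER-DIMENSIONAL BLACK HOLE

### A. Energy Conditions

For $n=1$ the DEC implies (8), and the solution (7) obeys the DEC whenever it obeys (8). Thus *a static circular black hole with density (1) admits pressures obeying the DEC if and only if $\gamma(r_h)\le2$ and $g\le2$.* All these profiles have infinite mass.

One might hope to support a finite halo by rotating it or by giving up circular symmetry. To examine this, we set $\ell=\kappa=1$ and consider a smooth, oriented and time-oriented solution of $G_{\mu\nu}-g_{\mu\nu}=T_{\mu\nu}$ with a Killing vector $\xi$. We write $\langle\cdot,\cdot\rangle$ for the metric. Where $\xi$ is timelike we define $N=\sqrt{-\langle\xi,\xi\rangle}$, $u=\xi/N$ and $\rho=T(u,u)$, and we let $\omega$ be the vorticity scalar of $u$. We make two assumptions.

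**(i) Horizon.** The exterior is $\mathcal M=\mathbb R\times\Sigma$, where $\xi$ generates the first factor and $\Sigma$ is a connected spacelike surface. Its closure $\bar\Sigma=\Sigma\cup\mathcal B$ is a complete, noncompact spacelike surface with boundary $\mathcal B$. This boundary is a nonempty finite union of bifurcation circles, on which $\xi=0$ and $\nabla\xi\ne0$.

**(ii) Infinity.** Outside a compact set $\xi$ is timelike, and at infinity

$$N\to\infty,\qquad\rho\to0,\qquad\omega\to0,\qquad\limsup v<1 . \tag{11}$$

Here $v$ is the speed of $u$ relative to the future unit normal $\nu$ of $\Sigma$.

Assumption (ii) holds if the metric approaches AdS, with two derivatives, at any power-law rate, and $\xi\to\partial_t+\Omega\,\partial_\phi$ with $|\Omega|<1$. We will see that under the usual boundary conditions $|\Omega|<1$ is automatic.

The DEC states that $T(X,Y)\ge0$ for all future causal vectors $X,Y$. It implies that $\rho$ bounds every component of $T$ in an orthonormal frame containing $u$. The matter energy within proper distance $R$ of the horizon, measured along $\Sigma$, is

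$$\mathcal E(R)=\int_{\mathrm{dist}\le R}T(\xi,\nu)\,dS . \tag{12}$$

For the solution (7) this is $2\pi\int\rho\,r\,dr$, the mass of the halo.

**Theorem 2.** *Assume (i), (ii) and the DEC. Then either $T_{\mu\nu}=0$ and $\mathcal M$ is the exterior of a nonextremal BTZ black hole, or there are constants $c>0$ and $c'$ such that*

$$\mathcal E(R)\ge cR-c'\qquad\text{for all }R. \tag{13}$$

Since $R\simeq\ln r$ in AdS, Eq. (13) is a divergence at least logarithmic in $r$. The proof occupies the next three subsections.

### B. Curvature

Where $\xi$ is timelike, we regard $\Sigma$ as the space of its orbits, with the Riemannian metric $q_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$ [18]. This metric dominates the induced metric of the slice. Unless stated otherwise, distances, gradients and Hessians on $\Sigma$ refer to $q$. Geodesics of $q$ lift to spacelike geodesics orthogonal to $\xi$ [19], and we identify the two.

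Take such a geodesic, with unit tangent $e$. From now on a prime denotes $\nabla_e$. Complete $u,e$ to an orthonormal frame with a vector $\tau$, so that $u'=\omega\tau$ and $\tau'=\omega u$. Let $E_0,E_1$ be a parallel orthonormal frame of $e^\perp$ with $E_0$ future timelike, and put $L_\pm=E_0\pm E_1$.

In three dimensions, the plane with unit normal $X$ has sectional curvature $-G(X,X)/\langle X,X\rangle$. The Jacobi equation in $e^\perp$ is therefore $Y''=\mathcal RY$, with

$$\langle\mathcal RY,Y\rangle=\langle Y,Y\rangle-T(*Y,*Y),$$

where $*$ exchanges $E_0$ and $E_1$. Since $*L_\pm=\pm L_\pm$ and $\langle L_+,L_-\rangle=-2$, we find

$$\mathcal RL_\pm=(1-\sigma)L_\pm+\sigma_\pm L_\mp,\qquad \sigma=\tfrac12T(L_+,L_-),\quad\sigma_\pm=\tfrac12T(L_\pm,L_\pm). \tag{14}$$

The NEC gives $\sigma_\pm\ge0$, and the DEC also gives $\sigma\ge0$.

Next, consider a family of parallel curves in $\Sigma$ with unit normal $e$ and length element $j>0$. Put $k=j'/j$, which is their geodesic curvature, and $h=N'/N$. The orbits through each curve form a timelike surface, whose shape operator $AX=\nabla_Xe$ is self-adjoint. Using $A\xi=\xi'$, we get

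$$Au=hu+\omega\tau,\qquad A\tau=k\tau-\omega u,\qquad\det A=hk+\omega^2 . \tag{15}$$

In the null frame we write $AL_\pm=HL_\pm+\beta_\pm L_\mp$. We have $u\pm\tau=e^{\pm\chi}L_\pm$ for some boost parameter $\chi$, so

$$H=\frac{h+k}2,\qquad\beta_\pm=e^{\mp2\chi}\left(\frac{h-k}2\mp\omega\right),\qquad\det A=H^2-\beta_+\beta_- . \tag{16}$$

The Riccati equation $A'+A^2=\mathcal R$ becomes

$$H'=1-\sigma-H^2-\beta_+\beta_-,\qquad\beta_\pm'=\sigma_\pm-2H\beta_\pm . \tag{17}$$

The Killing vector is a Jacobi field, and the $u$ component of $\xi''=\mathcal R\xi$ gives the Hessian of $N$. Inserting it in the first of Eqs. (17), with $k'=-K-k^2$, gives the Gauss curvature $K$ of $q$:

$$\mathrm{Hess}\,N(e,e)=N\left[1+T(\tau,\tau)-\omega^2\right],\qquad K=-1+\rho-3\omega^2 . \tag{18}$$

These formulas hold for every orthonormal pair $e,\tau$ orthogonal to $u$.

Finally, define $D=Nj$, so that $D'=2HD$, and $P=D(\det A-1)$. Equations (17) give

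$$(D\beta_\pm)'=D\sigma_\pm,\qquad P'=-D\left(2H\sigma+\beta_+\sigma_-+\beta_-\sigma_+\right). \tag{19}$$

Under the DEC, $P$ is nonincreasing wherever $H$ and $\beta_\pm$ are nonnegative. In the static circular case $P=Nrp_r$, and the second equation is the conservation law.

### C. Geodesics

We first follow the geodesics that leave $\mathcal B$ orthogonally, with arclength $s$. Being a fixed set of isometries, $\mathcal B$ is itself a geodesic. At $s=0$ we take $E_1$ tangent to $\mathcal B$ and $j=1$.

Two Jacobi fields determine $A$. The first is $\xi=\kappa_HsE_0+O(s^3)$, where $\kappa_H>0$ is the surface gravity of the component considered. The second is $E_1+O(s^2)$, obtained by transporting the initial direction in parallel along $\mathcal B$. Hence $q$ extends to $\mathcal B$, and $H$ and $\beta_\pm$ all equal $1/(2s)+O(s)$. In particular,

$$2D\beta_\pm\to\kappa_H,\qquad P\to0\qquad\text{as }s\to0 .$$

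**Lemma 3.** *Along such a geodesic, as long as $N>0$ and $j>0$, the following hold.*

*(a) Under the NEC, $2D\beta_\pm\ge\kappa_H$, and for $0<s_0<s$*

$$\int_{s_0}^s\frac{d\bar s}{N^2}\le\frac{j(s_0)}{\kappa_HN(s_0)} . \tag{20}$$

*(b) Under the DEC, $P\le0$ at every point where $H>0$. If $P=0$ at such a point, then $T_{\mu\nu}=0$ along the geodesic up to that point.*

*Proof.* (a) The first claim follows from Eq. (19). Equation (16) then gives $h-k\ge2\sqrt{\beta_+\beta_-}\ge\kappa_H/D$. Thus $(j/N)'\le-\kappa_H/N^2$, which integrates to (20).

(b) Suppose first that $H>0$ all the way from the horizon. Then $P$ starts at zero and is nonincreasing. It stays zero only if $\sigma=\sigma_\pm=0$. In that case $T(E_0,E_0)=0$, and the DEC gives $T_{\mu\nu}=0$.

Otherwise, $H$ has a last zero before the point considered. There $P=-D(1+\beta_+\beta_-)<0$, and afterwards $P$ is nonincreasing. ∎

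The estimate (20) shows that $\xi$ has no ergoregion.

**Lemma 4.** *Under (i) and the NEC, $\xi$ is timelike throughout $\mathcal M$, and $(\bar\Sigma,q)$ is complete.*

*Proof.* Let $\Sigma_0\subset\bar\Sigma$ consist of $\mathcal B$ and the points that can be reached from it through the region where $\xi$ is timelike. Let $s$ be the distance from $\mathcal B$ within $\Sigma_0$. Fix $s_0$ so small that the normal geodesics foliate a compact collar $s\le2s_0$. A minimizing geodesic from $\mathcal B$ has $j>0$ before its endpoint. So the integral (20) is bounded by a single constant $c_0$ along all such geodesics.

Let $\mathcal K\subset\bar\Sigma$ be compact. The metric $q$ dominates the complete metric of the slice, so the points within distance $s_0$ of $\mathcal K$ lie in a compact set. On that set the gradient of the smooth function $\langle\xi,\xi\rangle$ is bounded by some $c_1$. If a minimizing geodesic of length at least $2s_0$ ends at $p\in\mathcal K$, its last stretch gives

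$$c_0\ge\int_0^{s_0}\frac{d\lambda}{N(p)^2+c_1\lambda}.$$

Thus $N(p)$ has a positive lower bound that depends only on $\mathcal K$.

Let $R_*$ be the supremum of the radii $R$ for which $\{s\le R\}$ is compact. Every point with $s<R_*$ is the endpoint of a minimizing geodesic. If $R_*$ were finite, these points would lie in a compact subset of $\bar\Sigma$. By the lower bound on $N$, their closure would be a compact subset of $\Sigma_0$. A slightly larger ball would then also be compact, which is a contradiction.

Hence $\Sigma_0$ is complete, and the lower bound applies to all its points outside the collar. It follows that $\Sigma_0$ is closed as well as open in $\bar\Sigma$, so $\Sigma_0=\bar\Sigma$. ∎

Lemma 4 excludes $|\Omega|>1$. With Brown–Henneaux boundary conditions [20], $|\Omega|=1$ would make $N$ bounded. This contradicts (20) along a minimizing geodesic that runs to infinity.

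From now on we assume all the hypotheses of Theorem 2, and $s$ denotes the distance from $\mathcal B$.

**Lemma 5.** *At infinity $|\nabla\ln N|\to1$. Also $h\to1$, uniformly, at the endpoints of minimizing geodesics from $\mathcal B$.*

*Proof.* Given $0<\epsilon<1$, choose $N_0$ such that $\rho+\omega^2\le\epsilon$ for $N\ge N_0$. By Eq. (18), the eigenvalues of $\mathrm{Hess}\,N$ there lie between $(1-\epsilon)N$ and $(1+\epsilon)N$.

Follow a minimizing geodesic after its last passage through $N=N_0$, where $N'\ge0$. Then $N$ is convex and increasing, and $N'^2\ge(1-\epsilon)(N^2-N_0^2)$. Integrating $|\nabla N|'\le(1+\epsilon)N$ with this bound, we obtain

$$\sqrt{1-\epsilon}\,\sqrt{N^2-N_0^2}\le N'\le|\nabla N|\le\max_{N=N_0}|\nabla N|+\frac{1+\epsilon}{\sqrt{1-\epsilon}}\sqrt{N^2-N_0^2}.$$

Divide by $N$, let $N\to\infty$, and then let $\epsilon\to0$. ∎

### D. Uniqueness

We would like to integrate Lemma 3 around a level curve of $s$. Without symmetry, however, the geodesics may cross, and these curves may have corners. We avoid the corners by passing to a convex hull.

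Choose $N_1$ so large that, wherever $N\ge N_1$,

$$\rho,\ |\omega|\le0.1,\qquad v\le v_0<1,\qquad0.99\le|\nabla\ln N|\le1.01,$$

and $h\ge0.99$ at the endpoints of minimizing geodesics. In this region $N$ is strictly convex and has no critical points, and $K<0$. Let $\mathcal N$ be one of its components. It is a half-cylinder bounded by a strictly convex circle.

**Step 1: The hull.** In Fermi coordinates based on $\partial\mathcal N$, the metric of $\mathcal N$ is $dx^2+w^2d\varphi^2$ with $x\ge0$. Here $w$, $\partial_xw$ and $\partial_x^2w$ are positive. Continue $w$ to $x<0$ as a smooth positive function that is convex in $x$. The universal cover of the resulting cylinder is complete, simply connected and nonpositively curved. In such a surface, each point outside a closed convex set has a unique nearest point in the set, and lies on an outward normal ray from it [21].

Fix $s_1>\max\{s:N\le N_1\}$. In the cover, let $C$ be the closed convex hull of the lift of

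$$\{x\le0\}\cup\left(\mathcal N\cap\{s\le s_1\}\right).$$

The sets $\{x\le x_0\}$ with $x_0\ge0$ are convex, so $x$ is bounded above on $C$. The lines of constant $\varphi$ are geodesics, so $C$ is the region below a periodic graph. Its boundary projects to a simple closed convex curve $\Gamma\subset\mathcal N$, on which $s\ge s_1$.

Let $Z=\Gamma\cap\{s=s_1\}$. Off $Z$ the curve is locally a geodesic, since otherwise a short chord would cut off a piece of $C$ and leave a smaller convex set. The strict convexity of $N$ forbids closed geodesics in $\mathcal N$. Thus $Z$ is nonempty, and $\Gamma\setminus Z$ consists of open geodesic segments with endpoints in $Z$.

**Step 2: Regularity.** Let $p\in Z$, and move a distance $\lambda$ from $p$ along any outward normal to $C$. Every path from the resulting point to $\mathcal B$ needs length at least $\lambda$ to reach $\Gamma$, and at least $s_1$ after that. Therefore $s=s_1+\lambda$ at this point.

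Consequently, a minimizing geodesic from $\mathcal B$ to $p$, followed by the normal ray, is minimizing for all $\lambda$. In particular it has no corner at $p$. So the normal at $p$ is unique, $p$ is not a cut point of $\mathcal B$, and $s$ is smooth near $p$. A convex curve with unique normals is $C^1$, so $\Gamma$ is $C^1$.

Near $p$, use Fermi coordinates based on the smooth curve $s=s_1$, and write $\Gamma$ as a graph $s=s_1+\zeta$ with $\zeta\ge0$. Both $\zeta$ and its first derivative vanish on $Z$. On the complementary intervals, the geodesic equation bounds the second derivative uniformly. Hence the first derivative is Lipschitz, and the second derivative vanishes almost everywhere on $Z$.

Thus $\Gamma$ is $C^{1,1}$. Its curvature $k$ is nonnegative, and almost everywhere on $Z$ it equals that of the level curve of $s$.

**Step 3: Inequalities on $\Gamma$.** Let $e$ be the outward normal of $\Gamma$. We claim that, almost everywhere on $\Gamma$,

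$$h>0,\qquad k\ge0,\qquad\beta_\pm>0,\qquad\det A\le1, \tag{21}$$

with $\det A<1$ on the geodesic segments.

On $Z$ we have $h\ge0.99$ and $k\ge0$, so $H>0$. By Step 2, Lemma 3 applies and gives the other two inequalities.

On a segment, put $m=\tau(\ln N)$, so that $m^2+h^2=|\nabla\ln N|^2$. At both endpoints $m^2\le1.01^2-0.99^2=0.04$. By Eq. (18), the derivative of $m$ along $\tau$ is at least $0.89-m^2$. So $m$ cannot decrease through any value in $[-0.9,0.9]$, and therefore $|m|\le0.2$ on the whole segment. This gives $h^2\ge0.99^2-0.04$, and by continuity $h>0.9$. Since $k=0$ and $|\omega|\le0.1$, Eqs. (15) and (16) yield $\beta_\pm>0$ and $\det A=\omega^2<1$.

**Step 4: The radial stress.** Let $\psi$ be arclength on $\Gamma$, and let $\Gamma_\lambda$ be the parallel curve at outward distance $\lambda$. These curves foliate the part of $\mathcal N$ outside $\Gamma$, with area element $dA=j\,d\psi\,d\lambda$.

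For almost every $\psi$ we have $j=1$ and $j'=k\ge0$ at $\lambda=0$. Since $j''=-Kj$ and $K<0$, the inequalities $j\ge1$ and $k\ge0$ persist. The convexity of $N$ keeps $h>0$, and Eq. (19) keeps $\beta_\pm>0$. Hence $P$ is nonincreasing in $\lambda$, and by (21) it starts from a nonpositive value. It follows that

$$\mathcal F(\lambda)=-\oint P\,d\psi$$

is nonnegative and nondecreasing.

On $\Gamma_\lambda$ the function $\tau(N)$ is Lipschitz in $\psi$. Using Eq. (18) with $e$ and $\tau$ exchanged, and then Eq. (15), we obtain

$$\partial_\psi\left[\tau(N)\right]=j\,\mathrm{Hess}\,N(\tau,\tau)-j'N'=Nj\,T(e,e)-P .$$

The left side integrates to zero around the closed curve. By the DEC,

$$\mathcal F(\lambda)=-\oint N\,T(e,e)\,j\,d\psi\le\oint N\rho\,j\,d\psi . \tag{22}$$

Write $\nu=(u+\mathbf v)/\sqrt{1-v^2}$ with $\mathbf v$ orthogonal to $u$. Then $dS=\sqrt{1-v^2}\,dA$, and in $\mathcal N$

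$$T(\xi,\nu)\,dS=N\left[\rho+T(u,\mathbf v)\right]dA\ge(1-v_0)N\rho\,dA .$$

Suppose that $\mathcal F(\lambda_0)>0$ for some $\lambda_0$. By Eq. (22), the energy between $\Gamma_{\lambda_0}$ and $\Gamma_\lambda$ is at least $(1-v_0)\mathcal F(\lambda_0)(\lambda-\lambda_0)$. This region lies within distance $\lambda+\max_\Gamma s$ of $\mathcal B$ for the metric $q$, and hence also for the metric of the slice. The energy elsewhere is nonnegative, so we obtain (13).

**Step 5: The remaining case.** Suppose that $\mathcal F\equiv0$. By Step 3 there are no geodesic segments, so $\Gamma=Z$ is a smooth level curve of $s$, and $P=0$ on and outside it.

By Step 2, each point of $\Gamma$ lies on a geodesic from $\mathcal B$ that is minimizing forever. By Lemma 3(b), $T_{\mu\nu}=0$ along all of this geodesic. The map sending a point of $\Gamma$ to its foot on $\mathcal B$ is a local diffeomorphism, so its image is a whole circle $\mathcal B_1$.

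All normal geodesics from $\mathcal B_1$ are therefore minimizing forever. The normal exponential map $[0,\infty)\times\mathcal B_1\to\bar\Sigma$ is then an injective, proper local diffeomorphism. Since $\bar\Sigma$ is connected, the map is onto. Thus $\mathcal B=\mathcal B_1$, and $T_{\mu\nu}=0$ throughout $\mathcal M$.

Now let $\psi$ be arclength on $\mathcal B$. Let $\eta$ be the boost angle of the initial direction of a geodesic, relative to a parallel normal frame of $\mathcal B$. The Jacobi equation is $Y''=Y$, so the metric is

$$ds^2-\sinh^2\!s\,d\eta^2+\cosh^2\!s\,d\psi^2,\qquad(\eta,\psi)\sim(\eta-2\pi r_-,\ \psi+2\pi r_+). \tag{23}$$

Here $2\pi r_+$ is the length of $\mathcal B$, and $2\pi r_-$ measures the holonomy of its normal bundle.

On a large circle of constant $s$ in the slice, we have $\sinh s\,|d\eta|\le v_0\cosh s\,|d\psi|$. Integrating and letting $s\to\infty$ gives $|r_-|\le v_0r_+<r_+$. The substitution

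$$\eta=r_+t-r_-\phi,\qquad\psi=r_+\phi-r_-t,\qquad r^2=r_+^2\cosh^2\!s-r_-^2\sinh^2\!s$$

turns (23) into the nonextremal BTZ exterior [4], with $M=r_+^2+r_-^2$ and $|J|=2r_+|r_-|$. This proves Theorem 2. ∎

**Corollary 6.** *Under (i) and (ii), every nonzero source with $\rho=O(N^{-g})$ and $g>2$ violates the DEC. This includes the DZ profile with any pressures, any rotation and any bounded angular modulation.*

*Proof.* Suppose that the DEC holds. Along minimizing geodesics, Lemma 5 gives $N=e^{s+o(s)}$, and $K\to-1$ gives $j\le e^{s+o(s)}$, both uniformly. Hence $\int N\rho\,dA<\infty$. Since $T(\xi,\nu)\,dS\le2N\rho\,dA$, the energy is finite, and Theorem 2 gives $T_{\mu\nu}=0$. ∎

### E. Limiting Cases

Four examples show that Theorem 2 is sharp.

1. **Rate of divergence.** For $n=1$ and $a=g=2$, the solution (7) is the charged BTZ black hole. It obeys the DEC, and $\mathcal E=2\pi\rho_{ch}r_c^2\ln(r/r_h)$. The growth in (13) is therefore optimal.

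2. **Energy condition.** For $n=1$ and $a=g=2+\epsilon$, the solution (7) has finite energy, $p_r=-\rho$ and $p_L=(1+\epsilon)\rho$. An arbitrarily small relaxation of the pressure bound thus allows finite halos.

3. **Nondegeneracy.** With $x^\pm=\phi\pm t$, consider the AdS wave
$$dz^2+e^{2z}dx^+dx^-+F(z)\,(dx^+)^2 .$$
Its only stress component is $T_{++}=\mu(z)=\partial_zF-\tfrac12\partial_z^2F$. For any smooth $\mu\ge0$ of compact support and any $F_0>0$, take
$$F=F_0+\int_{-\infty}^z\mu\,d\bar z+\int_z^\infty e^{2(z-\bar z)}\mu(\bar z)\,d\bar z .$$
The source is circulating null dust, which obeys the DEC and has finite energy. On both sides of its support the metric is extremal BTZ. This is a smooth counterpart of the extremal rings of [6].

4. **Dimension.** The DZ black string of [5] has a finite halo mass per unit length and obeys the DEC for $0\le a\le4$.

## IV. CONCLUSIONS

The DEC violation of the lower-dimensional DZ black hole is unavoidable for a halo of finite mass. Equation (22) gives the mechanical reason. Matter obeying the DEC can be stationary outside a nondegenerate horizon only if it carries a net radial tension all the way to infinity. The DEC then requires at least as much energy density as tension, and the total energy diverges.

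Because no matter equations were used, the theorem applies equally to fluids, elastic media, collisionless particles, gauge fields and minimally coupled scalars with nonnegative potentials. The fields need not share the symmetry of the metric. The theorem also excludes equilibria of several nondegenerate black holes held apart by such matter of finite energy. Known scalar hair of finite mass [22] is consistent with it, since the potentials involved fall below their asymptotic value.

We have assumed a smooth metric with a bifurcate Killing horizon, and we have not classified the degenerate case. For the black string, Proposition 1 gives a sharp stress bound for the metrics (3). Whether that bound survives without spatial symmetry remains open. Our proof does not carry over, because in four dimensions the Weyl tensor enters the Jacobi equation.

## References

[1] H. Zhao, Mon. Not. R. Astron. Soc. **278**, 488 (1996).

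[2] A. Dekel, G. Ishai, A. A. Dutton and A. V. Macciò, Mon. Not. R. Astron. Soc. **468**, 1005 (2017).

[3] J. P. S. Lemos, Phys. Lett. B **353**, 46 (1995).

[4] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69**, 1849 (1992); M. Bañados, M. Henneaux, C. Teitelboim and J. Zanelli, Phys. Rev. D **48**, 1506 (1993).

[5] G. Alencar, V. H. U. Borralho, M. S. Cunha and R. R. Landim, arXiv:2602.11207.

[6] J. P. S. Lemos, F. J. Lopes and M. Minamitsuji, Int. J. Mod. Phys. D **24**, 1542022 (2015), arXiv:1506.05454.

[7] C. R. D. Bunney and R. B. Mann, Class. Quantum Grav. **42**, 075001 (2025), arXiv:2410.19677.

[8] C. R. D. Bunney and R. B. Mann, arXiv:2612.39358.

[9] D. Ida, Phys. Rev. Lett. **85**, 3758 (2000).

[10] G. J. Galloway, K. Schleich and D. M. Witt, Commun. Math. Phys. **310**, 285 (2012).

[11] C. Li and J. Lucietti, arXiv:1312.2626.

[12] D. Núñez, H. Quevedo and D. Sudarsky, Phys. Rev. Lett. **76**, 571 (1996).

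[13] M. Bañados and S. Theisen, Phys. Rev. D **72**, 064019 (2005).

[14] E. Heintze and H. Karcher, Ann. Sci. Éc. Norm. Supér. **11**, 451 (1978).

[15] S. Brendle, Publ. Math. IHÉS **117**, 247 (2013).

[16] S. Borghini and M. Fogagnolo, arXiv:2307.14618.

[17] G. Huisken and T. Ilmanen, J. Differential Geom. **59**, 353 (2001).

[18] R. Geroch, J. Math. Phys. **12**, 918 (1971).

[19] B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, 1983), Chap. 7.

[20] J. D. Brown and M. Henneaux, Commun. Math. Phys. **104**, 207 (1986).

[21] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature* (Springer, 1999), Chap. II.2.

[22] M. Henneaux, C. Martínez, R. Troncoso and J. Zanelli, Phys. Rev. D **65**, 104007 (2002); O. J. C. Dias, D. Sola Gil and J. E. Santos, arXiv:2605.04145.
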